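# Multiband Sampling and Interpolation: Hierarchical Riesz Bases for Arbitrary Partitions into Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the frequency circle be cut into finitely many arcs. We show that the integers can be divided among the arcs so that, for *every* subfamily of arcs, the integers assigned to it give a Riesz basis of exponentials on its union. The lengths of the arcs are arbitrary, and one division works for every order in which they are laid out. This was known for unions that form a single arc, and for arcs with rationally independent endpoints. The arithmetic input is the method behind universal sampling sets: modulo a prime, the invertibility of a Fourier submatrix can be certified from the sizes of congruence classes alone.

## I. Introduction

Suppose the spectrum of a signal lies in several bands, only some of which may be in use. We would like to give each band its own sampling times, once and for all. Whichever bands are in use, their sampling times together should determine the signal stably and without redundancy. Write $e(x)=e^{2\pi ix}$ and identify $\mathbb T=\mathbb R/\mathbb Z$ with $[0,1)$.

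**Definition 1.** Let $S\subset\mathbb R$ be bounded and measurable, and associate with $F\in L^2(S)$ the signal
$$f(t)=\int_S F(x)e(xt)\,dx .$$
A set $\Lambda\subset\mathbb R$ is a *Riesz spectrum* for $S$ if $F\mapsto(f(t))_{t\in\Lambda}$ is a bounded bijection of $L^2(S)$ onto $\ell^2(\Lambda)$. Given a partition $I_0,\dots,I_L$ of $\mathbb T$, a partition $\Lambda_0,\dots,\Lambda_L$ of $\mathbb Z$ is *hierarchical* for it if $\Lambda_J=\bigcup_{\ell\in J}\Lambda_\ell$ is a Riesz spectrum for $I_J=\bigcup_{\ell\in J}I_\ell$ for every $J$.

Equivalently, $\Lambda$ is a Riesz spectrum when the functions $e(tx)$, $t\in\Lambda$, form a Riesz basis of $L^2(S)$. Kozma and Nitzan [2] proved that every finite union of arcs has a Riesz spectrum in $\mathbb Z$. The difficulty in Definition 1 is that the spectra of all the unions must fit together.

Two results come closest. Pfander, Revay and Walnut [3] found a partition of $\mathbb Z$ for which $\Lambda_J$ is a Riesz spectrum for any *interval* of length $|I_J|$. This covers $I_J$ when it is a single arc. Caragea and Lee [4] treated all unions of disjoint intervals, provided that the endpoints and $1$ are linearly independent over $\mathbb Q$. They asked whether that hypothesis can be dropped. It excludes adjacent intervals, equal lengths and rational lengths.

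Even $M$ equal arcs cause trouble. The natural choice $\Lambda_\ell=\ell+M\mathbb Z$ works exactly when all principal minors of the Fourier matrix of order $M$ are nonzero. This fails when $M$ is not square-free [5], and it has been verified only for special square-free $M$ [6]–[8].

We prove that *every* finite partition of $\mathbb T$ into arcs has a hierarchical partition of $\mathbb Z$. This answers the question of Caragea and Lee. Section II gives the precise statement and some reductions.

In Section III we treat rational lengths, using the central idea of Osgood, Siripuram and Wu [1]. They reduce a Fourier determinant of order $p^M$ modulo $p$, and find that its nonvanishing is guaranteed by the *multiplicities* with which the sampling set meets congruence classes. A condition on multiplicities leaves us free to choose the elements within each class. We use this freedom to repair one vanishing minor at a time, while the multiplicities protect the minors already repaired.

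Sections IV and V pass from rational lengths to an open set of nearby ones, by adding and deleting a sparse set of sampling times. In Section VI universal sampling sets of prime order carry us from that open set to the given lengths.

## II. General Properties, Statement of the Theorem

For $A,Y\subset\mathbb Z_N$ let
$$\mathcal F_N[Y,A]=\big(e(yj/N)\big)_{y\in Y,\;j\in A}.$$
Following [1], $Y$ is a *sampling set* for $A$ if this matrix is square and invertible. A subset of $\mathbb Z_N$ is *balanced* modulo a divisor $h$ of $N$ if it has equally many elements in all classes modulo $h$. A *period* of a set is a translation that preserves it, the zero translation included.

Our goal is

**Theorem 1.** *Let $\alpha_0,\dots,\alpha_L$ be positive numbers with sum $1$. There is a partition $\Lambda_0,\dots,\Lambda_L$ of $\mathbb Z$ that is hierarchical for every partition of $\mathbb T$ into arcs with $|I_\ell|=\alpha_\ell$, in whatever order the arcs occur.*

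Since the arcs indexed by $J$ may be placed side by side, this contains the result of [3] quoted above. We begin with two standard facts.

**Proposition 1.** *Let $S\subset\mathbb T$ and $\Lambda\subset\mathbb Z$.*

*(i) $\Lambda$ is a Riesz spectrum for $S$ if and only if $\mathbb Z\setminus\Lambda$ is one for $\mathbb T\setminus S$.*

*(ii) Suppose $S$ is the disjoint union of the sets $S^\flat+j/h$, $0\le j<h$. Then $\Lambda$ is a Riesz spectrum for $S$ if and only if $\Lambda\cap(v+h\mathbb Z)$ is one for $S^\flat$, for every $v\in\mathbb Z_h$.*

*Both statements also hold for sampling sets in $\mathbb Z_N$, with translates by $jN/h$ in (ii).*

*Proof.* In a $2\times2$ block decomposition of an invertible operator, a diagonal block is invertible exactly when the complementary diagonal block of the inverse is. The Fourier transform is unitary, so (i) follows.

For (ii), put $F_v(x)=\sum_jF(x+j/h)e(vj/h)$ on $S^\flat$. The map $F\mapsto(F_v)_v$ is an isomorphism onto $L^2(S^\flat)^h$, and $f(m)=\int_{S^\flat}F_v(x)e(xm)\,dx$ when $m\equiv v \pmod h$. The discrete proofs are the same. ∎

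By (i) we need only consider sets $J$ that omit $0$. Rotating $\mathbb T$ does not affect Riesz spectra, so we may put $I_0$ last. Let
$$\Delta=\{\alpha\in\mathbb R^L:\ \alpha_\ell>0,\ \alpha_1+\dots+\alpha_L<1\}.$$

A *pattern* $P$ is an ordering of $1,\dots,L$ together with a nonempty set $J\subset\{1,\dots,L\}$. Lay out $I_1,\dots,I_L$ in this order, starting at $0$. Then $I_J$ becomes
$$S_P(\alpha)=\bigcup_{i=1}^K[a_i(\alpha),b_i(\alpha)),\qquad 0\le a_1<b_1<a_2<\dots<b_K<1 .$$
Here $K\le L$, and the $a_i,b_i$ are sums of coordinates of $\alpha$ determined by $P$.

Call $\alpha\in\Delta$ *good* if there are disjoint sets $\Lambda_1,\dots,\Lambda_L\subset\mathbb Z$ such that $\Lambda_J$ is a Riesz spectrum for $S_P(\alpha)$ for every pattern. Theorem 1 says that every $\alpha\in\Delta$ is good.

Chebotarev's theorem states that for $N$ prime every square submatrix of $\mathcal F_N$ is invertible. In the language of [1], every subset of $\mathbb Z_N$ is then a universal sampling set. This allows us to change the lengths. The argument is the multicoset lemma of [2], in the form for primes used in [4].

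**Proposition 2.** *Let $\alpha,\alpha'\in\Delta$, and suppose $N\alpha\equiv\alpha'\pmod{\mathbb Z^L}$ for a prime $N$. If $\alpha'$ is good, so is $\alpha$.*

*Proof.* Write $N\alpha_\ell=m_\ell+\alpha'_\ell$. The $m_\ell$ are nonnegative integers with sum less than $N$. Choose disjoint sets $C_\ell\subset\mathbb Z_N\setminus\{0\}$ of sizes $m_\ell$, and put
$$\Lambda_\ell=(C_\ell+N\mathbb Z)\cup N\Lambda'_\ell,$$
where the $\Lambda_\ell'$ work for $\alpha'$.

Fix a pattern, and write $S=S_P(\alpha)$ and $S'=S_P(\alpha')$. For $x\in[0,1)$ let $B(x)=\{j:(x+j)/N\in S\}$. The fractional part of $N$ times any partial sum of the $\alpha_\ell$ is the same partial sum of the $\alpha'_\ell$. Hence
$$|B(x)|=|C_J|+1_{S'}(x).$$

For $F\in L^2(S)$ put $F_c(x)=\sum_{j\in B(x)}F((x+j)/N)\,e(cj/N)$. Then
$$f(c+Nm)=\frac1N\int_0^1e(cx/N)F_c(x)e(mx)\,dx .$$
Apply Chebotarev's theorem to the finitely many sets $B(x)$. It shows that $F\mapsto(F_c)_{c\in C_J}$ maps onto $L^2(\mathbb T)^{C_J}$, and that $F\mapsto F_0$ maps its kernel bijectively onto $L^2(S')$. So the samples on $C_J+N\mathbb Z$ can be prescribed freely. On the signals that vanish there, sampling on $N\Lambda_J'$ is a bijection onto $\ell^2$. ∎

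## III. Sampling Sets with Prescribed Multiplicities

Let $p\equiv1\pmod n$ be prime, and let $N=np$. The *multiplicity function* of $A\subset\mathbb Z_N$ is
$$\chi_A(u)=|\{j\in A: j\equiv u \pmod n\}|,\qquad u\in\mathbb Z_n .$$

### A. A Criterion in Terms of Multiplicities

**Lemma 1.** *Let $A_0,Y_0\subset\mathbb Z_n$ have the same size, and suppose no prime ideal above $p$ divides $\det\mathcal F_n[Y_0,A_0]$. If $A,Y\subset\mathbb Z_N$ satisfy*
$$\chi_A=r+1_{A_0},\qquad\chi_Y=r+1_{Y_0}$$
*for an integer $r\ge0$, then $Y$ is a sampling set for $A$.*

For example, take $n=2$, $p=3$, $r=1$ and $A_0=Y_0=\{0\}$. A $3\times3$ submatrix of $\mathcal F_6$ is invertible whenever its rows and its columns each have two even indices and one odd index.

The lemma plays the part of the Vandermonde criterion in [1]. Its proof follows Frenkel's proof of Chebotarev's theorem [9], and similar reductions are used for principal minors in [6] and [7].

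*Proof.* Suppose $f(z)=\sum_{j\in A}f_jz^j$ is nonzero and vanishes at $e(y/N)$ for all $y\in Y$. Localize $\mathbb Z[e(1/N)]$ at a prime $\mathfrak p$ above $p$. We may take the $f_j$ in this discrete valuation ring, with one of them a unit. Bars will denote reduction modulo $\mathfrak p$, and $\omega=e(1/n)$.

Since $p\equiv 1\pmod n$, the number $e(y/N)$ is $\omega^y$ times a $p$-th root of unity, so it reduces to $\bar\omega^y$. Thus $\bar f$ has a zero of order at least $\chi_Y(u)$ at $\bar\omega^u$. Put
$$m_i(s)=\sum_{j\in A,\ j\equiv s\ (n)}\bar f_j\,j^i .$$
Applying $(z\,d/dz)^i$ to $\bar f$ gives
$$\sum_{s\in\mathbb Z_n}\bar\omega^{us}m_i(s)=0\qquad\text{for } i<\chi_Y(u).\tag{1}$$

The matrix $\mathcal F_n$ is invertible modulo $\mathfrak p$, so $m_i=0$ for $i<r$. The elements of a class modulo $n$ are distinct modulo $p$, so their Vandermonde determinant is a unit. A class $s\notin A_0$ has only $r$ elements of $A$, and therefore $\bar f_j=0$ throughout that class.

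It follows that $m_r$ is supported on $A_0$. By (1) with $i=r$ and $u\in Y_0$, and by the hypothesis on the determinant, $m_r=0$. The Vandermonde determinants of order $r+1$ now give $\bar f=0$, a contradiction. ∎

### B. Finding One Sampling Set

Lemma 1 needs a nonzero minor to start from. Without one, we can still find *some* sampling set with the prescribed multiplicities. We use a rank form of the uncertainty principle of Donoho and Stark [10].

**Lemma 2.** *For $X,B\subset\mathbb Z_n$,*
$$\operatorname{rank}\mathcal F_n[X,B]\ge|X||B|/n .$$
*If equality holds and $B$ has exactly $h$ periods, then $X$ is a union of classes modulo $h$.*

*Proof.* Let $\Pi_B$ be the coordinate projection onto $B$, and let $\Pi^X$ be the orthogonal projection onto the span of the characters indexed by $X$. The operator $\Pi_B\Pi^X\Pi_B$ has the rank in question, eigenvalues in $[0,1]$, and trace $|X||B|/n$. This gives the inequality.

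In case of equality the operator is a projection, which forces $(I-\Pi_B)\Pi^X\Pi_B=0$. The $(j,j')$ entry of $\Pi^X$ is $x(j-j')$, where $x(d)=n^{-1}\sum_{u\in X}e(ud/n)$. So $x(d)\ne0$ implies $B+d=B$. Thus $x$ is supported on the multiples of $n/h$, and Fourier inversion shows that $1_X(u)$ depends only on $u$ modulo $h$. ∎

**Lemma 3.** *Suppose $p>n^2$. Let $B_0,A_0,Y_0\subset\mathbb Z_n$ with $|A_0|=|Y_0|$, and put*
$$A=pA_0\cup\{pj+i:\ j\in B_0,\ 1\le i<p\},\qquad r=|B_0|(p-1)/n .\tag{2}$$
*Then $\chi_A=r+1_{A_0}$. If $B_0$ has exactly $h$ periods and $Y_0$ is balanced modulo $h$, then $A$ has a sampling set $Y$ with $\chi_Y=r+1_{Y_0}$.*

*Proof.* The first assertion follows from $pj+i\equiv j+i\pmod n$.

For the second we use Rado's theorem [11]. Given finitely many finite sets of vectors, one can choose linearly independent representatives if and only if the union of any $m$ of the sets spans a space of dimension at least $m$. Apply this to the rows of $\mathcal F_N[\mathbb Z_N,A]$, listing the rows of the class $u$ exactly $r+1_{Y_0}(u)$ times.

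Let $X\subset\mathbb Z_n$. The rows whose indices reduce into $X$ have the same span as the functions
$$j\mapsto e(uj/N)\,1_{j\equiv i\ (p)},\qquad u\in X,\ 0\le i<p .$$
Separating the values of $i$, we see that this span has dimension
$$(p-1)\operatorname{rank}\mathcal F_n[X,B_0]+\operatorname{rank}\mathcal F_n[X,A_0].$$
Rado's condition is therefore
$$(p-1)\Big(\operatorname{rank}\mathcal F_n[X,B_0]-\frac{|X||B_0|}n\Big)+\operatorname{rank}\mathcal F_n[X,A_0]\ \ge\ |X\cap Y_0| .$$

The bracket is nonnegative by Lemma 2. If it is positive, it is at least $1/n$, and the left side is at least $n$. If it is zero, then $X$ is a union of classes modulo $h$. In that case $|X\cap Y_0|=|X||A_0|/n$, and Lemma 2 applied to $A_0$ finishes the proof. ∎

### C. Rational Lengths

Let $\beta\in\Delta$ be rational, with common denominator $M$. For a pattern $P$, let $h$ be the number of periods of $S_P(\beta)$ in $\mathbb T$. The periods permute the $K$ intervals freely, and they are differences of endpoints. So $h$ divides both $K$ and $M$. Put $k=K/h$.

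Besides the sampling sets themselves, we reserve a set $D$ of spare points for later use.

**Theorem 2.** *Let $R\ge L$. There are a multiple $N$ of $M$ and disjoint sets $C_1,\dots,C_L,D\subset\mathbb Z_N$, all balanced modulo $M$, with $|C_\ell|=\beta_\ell N$ and $|D|=RM$, such that for every pattern:*

*(i) $C_J$ is a sampling set for $B=\mathbb Z\cap NS_P(\beta)$;*

*(ii) $C_J\cup D'$ is a sampling set for $\bar B=B\cup\{Nb_1(\beta),\dots,Nb_K(\beta)\}$, whenever $D'\subset D$ has $k$ elements in each class modulo $h$.*

*Proof.* An *arrangement* of order $n$, where $M\mid n$, consists of disjoint sets $C_\ell\subset\mathbb Z_n$ of sizes $\beta_\ell n$, balanced modulo $M$, and $RM$ further distinct points $d_{u,i}$. Here $u\in\mathbb Z_M$, $1\le i\le R$, and $d_{u,i}\equiv u\pmod M$. Arrangements exist when $n$ is a large multiple of $M^2$.

If we specify $D'$ by its labels $(u,i)$, then (i) and (ii) form a finite list of requirements that does not depend on the order. We show how to meet one more requirement without losing any.

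Take an arrangement of order $n$, and a prime $p\equiv1\pmod n$ with $p>n^2$. By Dirichlet's theorem we may take $p$ coprime to all the nonzero minors of $\mathcal F_n$. A *lift* is an arrangement of order $np$ with
$$\chi_{C'_\ell}=\beta_\ell(p-1)+1_{C_\ell},\qquad d'_{u,i}\equiv d_{u,i}\pmod n .\tag{3}$$
These conditions ask for at most $p$ points in each class modulo $n$, so lifts exist. They also preserve balance modulo $M$.

Consider one requirement. At order $n$ it asks that $Y_0$ be a sampling set for $A_0$, where $A_0$ is $B$ or $\bar B$, and $Y_0$ is $C_J$ or $C_J\cup D'$. Let $B_0$ be the set $B$ at order $n$. At order $np$ the set $A_0$ is replaced by the set $A$ of (2). By (3), the set $Y_0$ is replaced by a set with multiplicity function $r+1_{Y_0}$. So Lemma 1 shows that a requirement which already holds continues to hold for *every* lift.

Now choose a requirement that fails. Its set $B_0$ has $h$ periods, and its set $Y_0$ is balanced modulo $h$. Lemma 3 gives a sampling set $Y$ for $A$ with $\chi_Y=r+1_{Y_0}$. In each class modulo $n$, divide the points of $Y$ among the $C'_\ell$ with $\ell\in J$ and the spare points in $D'$, as (3) prescribes. Choose all the remaining points outside $Y$. This lift meets the chosen requirement. After finitely many lifts all of them are met. ∎

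## IV. Samples, Poles and Regular Configurations

We will reach irrational lengths by making sparse changes to a periodic sampling set. To study the changes we divide out the periodic part, and a deleted sample then becomes a pole. This section sets up a class of problems that is closed under such division.

The general approach, through Hardy spaces and matrix factorization, is classical. See [12] for one interval and [13] for spectra with a gap.

### A. Definitions

Fix $k\ge1$. A *band* is a quadruple $(T^+,T^-,a,b)$ with $T^\pm\in GL_k(\mathbb C)$ and $a,b\in\mathbb R^k$. Put $E_a(t)=\operatorname{diag}(e(a_1t),\dots,e(a_kt))$. For $y>0$ let $H_y^\pm$ be the $\mathbb C^k$-valued Hardy space $H^2$ of the half-plane $\pm\operatorname{Im}t>y$. The band determines the closed subspace
$$\mathcal X_y=T^+E_aH_y^+\ \oplus\ T^-E_bH^-_y$$
of
$$\mathcal L_y=L^2(\mathbb R+iy;\mathbb C^k)\oplus L^2(\mathbb R-iy;\mathbb C^k).$$

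A *configuration* $\mathcal N$ is a set of real *nodes*, at mutual distances at least some $\sigma>0$. Each node is of one of two kinds.

- A *sample* $t_j$ carries a nonzero row vector $\varphi_j$. A $\mathbb C^k$-valued function $g$ is *admissible* there if it is holomorphic and $\varphi_jg(t_j)=0$.
- A *pole* $t_j$ carries a nonzero column vector $\psi_j$. The function $g$ is admissible there if it has at most a simple pole, with residue in $\mathbb C\psi_j$.

Away from the nodes, admissible means holomorphic. Let $\mathcal S_y$ be the space of functions admissible throughout $|\operatorname{Im}t|<y$ that satisfy two growth conditions:

- for each $\eta>0$, $g$ is bounded on the points with $|\operatorname{Im}t|\le y-\eta$ at distance at least $\eta$ from the poles;
- $\sup_{y/2<|v|<y}\int|g(u+iv)|^2du<\infty$.

Taking boundary values identifies $\mathcal S_y$ with a subspace of $\mathcal L_y$, whose norm we use.

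With no nodes we write $\mathcal O_y$ for this space. A bounded holomorphic function on a strip is the Poisson integral of its boundary values, so $\mathcal O_y$ is the Hardy space of the strip. By the Paley–Wiener theorem it consists of the functions $\int G(x)e(xt)\,dx$ with $e^{2\pi y|x|}G\in L^2$.

**Definition 2.** A band and a configuration are *regular at height $y$, with bound $\Gamma$*, if $\mathcal L_y$ is the direct sum of $\mathcal X_y$ and $\mathcal S_y$, and the projection onto $\mathcal S_y$ along $\mathcal X_y$ has norm at most $\Gamma$.

We note two simple facts.

*Scaling.* For $s>0$, the substitution $g(t)\mapsto g(st)$ preserves regularity and the bound. It multiplies $a$ and $b$ by $s$, and it divides the nodes and the height by $s$.

*The empty problem.* If $a=b=0$ and there are no nodes, we have regularity with bound $2$. Given a pair in $\mathcal L_y$, its component in $\mathcal O_y$ has the negative frequencies of the upper function and the positive frequencies of the lower one.

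We will also use the following consequence of Ingham's inequality [14]. On a $\sigma$-separated real set, any $\ell^2$ data are the values of a signal with spectrum in $[-1/\sigma,1/\sigma]$ and norm at most $C_\sigma$ times the norm of the data. Such signals lie in every $\mathcal O_y$.

**Lemma 4.** *Suppose $T^\pm=I$, the intervals $[a_i,b_i)$ are nonempty and disjoint, and all nodes are samples with $\varphi_j=(1,\dots,1)$. If the problem is regular, then the nodes form a Riesz spectrum for $\bigcup_i[a_i,b_i)$.*

*Proof.* The map $g\mapsto(\sum_ig_i(t_j))_j$ from $\mathcal O_y$ to $\ell^2$ is bounded. It is onto by Ingham's inequality, and its kernel is $\mathcal S_y$. Regularity makes $\mathcal O_y$ the direct sum of $\mathcal O_y\cap\mathcal X_y$ and $\mathcal S_y$, so the map is bijective on $\mathcal O_y\cap\mathcal X_y$. That space consists of the $g$ for which each $g_i$ has spectrum in $[a_i,b_i]$. ∎

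### B. Moving the Nodes

**Lemma 5.** *Given $k,\sigma,\Gamma$ and $0<y_0\le y_1$, there is an $\eta>0$ with the following property. Suppose a band and a $\sigma$-separated configuration are regular with bound $\Gamma$ at a height $y\in[y_0,y_1]$. If each node is moved along $\mathbb R$ by at most $\eta$, keeping its vector, the result is regular at height $y$ with bound $2\Gamma$.*

*Proof.* We may take all the $\varphi_j$ and $\psi_j$ to be unit vectors. Constants $C$ depend only on $k,\sigma,y_0,y_1$, and we assume $\eta\le\sigma/4$.

We first describe $\mathcal S_y$. Let $g\in\mathcal S_y$ have residues $r_j\psi_j$. By Ingham's inequality choose a bandlimited row vector $w$ equal to $\bar r_j\psi_j^*$ at finitely many poles and to $0$ at the others. Integrate $wg$ around long rectangles whose vertical sides stay at distance $\sigma/2$ from the nodes. The vertical contributions tend to zero, because $g$ is bounded there and $w\to0$.

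Let the horizontal sides tend to the edges of the strip. The residue theorem and the Cauchy–Schwarz inequality then give $\|r\|_{\ell^2}\le C\|g\|$. With $\gamma(t)=e^{-t^2}/t$, it follows that
$$g=g_0+\sum_jr_j\psi_j\,\gamma(t-t_j),\qquad g_0\in\mathcal O_y,\qquad\|g_0\|+\|r\|_{\ell^2}\le C\|g\| .\tag{4}$$
Here $g_0$ is bounded near the poles by the maximum principle. Conversely, every such expression that satisfies the sample conditions belongs to $\mathcal S_y$. In particular $\mathcal S_y$ is closed.

Let primes refer to the moved configuration. Replace $t_j$ by $t'_j$ in (4), and call the result $\tilde g$. Separation of the nodes and the Gaussian decay of $\gamma'$ give $\|\tilde g-g\|\le C\eta\|g\|$. At a sample $t_i$,
$$|\varphi_i\tilde g(t_i')|\le|g_0(t_i')-g_0(t_i)|+\sum_j|r_j|\,|\gamma(t'_i-t'_j)-\gamma(t_i-t_j)| .$$
By Cauchy's estimates for the first term and Schur's test for the second, these numbers have $\ell^2$ norm at most $C\eta\|g\|$. Subtracting an Ingham interpolant from $\tilde g$ gives an element of $\mathcal S'_y$. Thus every $g\in\mathcal S_y$ is within $C\eta\|g\|$ of $\mathcal S_y'$. The same holds with the two spaces interchanged.

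Let $\Pi$ be the projection onto $\mathcal S_y$ along $\mathcal X_y$, and choose $\eta$ with $(\Gamma+1)C\eta\le1/2$. Then $\|\Pi g'-g'\|\le\|g'\|/2$ on $\mathcal S'_y$. So $\Pi$ is bounded below on $\mathcal S_y'$ and has closed range. Every $g\in\mathcal S_y$ lies within $\|g\|/2$ of that range, so the range is all of $\mathcal S_y$. The required projection is $(\Pi|_{\mathcal S'_y})^{-1}\Pi$. ∎

### C. Dividing by a Periodic Configuration

Now suppose $a,b\in\mathbb Z^k$. Let $\mathcal N_0$ be a configuration of period $1$, with $n_s$ samples and $n_p$ poles in each period. In the variable $z=e(t)$ its nodes become finitely many points $z_j$ of the unit circle. Write $z^a=E_a(t)$.

Let $\mathcal R$ be the space of rational functions $g(z)$, admissible on $\mathbb C\setminus\{0\}$, such that

- $z^{-a}(T^+)^{-1}g$ is holomorphic at $0$, and
- $z^{-b}(T^-)^{-1}g$ is holomorphic at $\infty$.

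Let $\mathcal R^\circ$ be the subspace on which the second function vanishes at $\infty$. We call $\mathcal N_0$ *complete* for the band if
$$n_s-n_p=\sum_i(b_i-a_i)\qquad\text{and}\qquad\mathcal R^\circ=0 .$$

To count dimensions, take an integer $w>\max_i(|a_i|,|b_i|)$. Then $\mathcal R$ lies in the space $\mathcal A$ spanned by the vector Laurent polynomials with exponents in $[-w,w]$ and the functions $\psi_j/(z-z_j)$. This space has d mension $k(2w+1)+n_p$. Inside $\mathcal A$, the conditions at $0$ and $\infty$ that define $\mathcal R^\circ$ are
$$\sum_i(a_i+w)+\sum_i(w-b_i+1)=k(2w+1)-\sum_i(b_i-a_i)\tag{5}$$
linear conditions on the Laurent coefficients of index between $-w$ and $w$. For $\mathcal R$ there are $k$ fewer.

The next lemma is a Birkhoff factorization with all indices zero.

**Lemma 6.** *If $\mathcal N_0$ is complete, then $\dim\mathcal R=k$. Let $U$ be a matrix whose columns are a basis of $\mathcal R$.*

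*(i) $V^+=z^{-a}(T^+)^{-1}U$ is holomorphic and invertible on $|z|<1$. Likewise $V^-=z^{-b}(T^-)^{-1}U$ is holomorphic and invertible on $|z|>1$, including $\infty$.*

*(ii) At every point of $\mathbb C\setminus\{0\}$, multiplication by $U$ maps the holomorphic germs onto the admissible germs.*

*(iii) At a sample $z_j$ the kernel of $U(z_j)$ is a line. There $Ug$ is holomorphic if and only if $g$ has at most a simple pole, with residue in this line.*

*Proof.* The count (5), with the $n_s$ sample conditions, gives $\dim\mathcal R\ge k$. Since $\mathcal R^\circ=0$, evaluation at $\infty$ is injective. So $\dim\mathcal R=k$ and $V^-(\infty)$ is invertible.

At a node, the admissible germs are the holomorphic germs multiplied by a matrix
$$Q=Q_0\operatorname{diag}((z-z_j)^{\pm1},1,\dots,1).$$
Here $Q_0$ is constant and invertible, and the sign is $+$ at a sample and $-$ at a pole. Thus $Q^{-1}U$ is holomorphic, and
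$$\det U(z)\;z^{-\sum a_i}\prod_{\text{poles}}(z-z_j)\prod_{\text{samples}}(z-z_j)^{-1}$$
is entire. By completeness it has a finite nonzero limit at $\infty$, so it is a nonzero constant. This proves (i). It also shows that $Q^{-1}U$ is invertible at each node and that $U$ is invertible elsewhere on $\mathbb C\setminus\{0\}$, which gives (ii) and (iii). ∎

We regard $U$ also as a periodic function of $t$. Put
$$\hat T^+=V^+(0)^{-1},\qquad\hat T^-=V^-(\infty)^{-1}.$$

Let $\mathcal N'$ be a configuration contained in a discrete set of period $1$. Suppose each of its nodes is either

- (A) at a point that is not a node of $\mathcal N_0$; or
- (B) a pole at a sample $t$ of $\mathcal N_0$, with vector spanning $\ker U(t)$.

Form $\mathcal N$ from $\mathcal N_0$ in two steps. Add the nodes of kind (A), with $\varphi$ replaced by $\varphi U(t)^{-1}$ and $\psi$ by $U(t)\psi$. Then delete the samples at the nodes of kind (B).

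**Lemma 7.** *Let $a',b'\in[-\frac12,\frac12]^k$. If $(\hat T^+,\hat T^-,a',b')$ and $\mathcal N'$ are regular at height $y$, then so are $(T^+,T^-,a+a',b+b')$ and $\mathcal N$. The bound is multiplied by at most $\sup\|U\|\cdot\sup\|U^{-1}\|$, the suprema being taken on the lines $\operatorname{Im}t=\pm y$.*

*Proof.* Multiplication by $U$ is an automorphism of $\mathcal L_y$. By Lemma 6 it matches the admissible germs for $\mathcal N'$ with those for $\mathcal N$. Both $U$ and $U^{-1}$ are bounded on the strip outside any $\eta$-neighborhood of the nodes of $\mathcal N_0$. With the maximum principle, this shows that they preserve the growth conditions. So the two spaces $\mathcal S_y$ correspond.

For the spaces $\mathcal X_y$, write
$$U\hat T^+E_{a'}=T^+E_{a+a'}\,\Theta,\qquad\Theta=E_{a'}^{-1}\,V^+(z)V^+(0)^{-1}E_{a'} .$$
On $\operatorname{Im}t\ge y$ the entries of $V^+(z)V^+(0)^{-1}-I$ are $O(|z|)$. Conjugation by $E_{a'}$ multiplies each entry by a factor of modulus at most $|z|^{-1}$. So $\Theta$ is bounded and holomorphic there. The same argument applies to $\Theta^{-1}$, and hence $\Theta H_y^+=H_y^+$. The lower half-plane is treated in the same way. ∎

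## V. Solving Several Problems at Once

One set of sampling times must serve all the patterns. Our argument is inductive, so we state the problem in a form that the induction preserves.

**Definition 3.** Let $\mathbb V$ be a subspace of $\mathbb R^L$ defined over $\mathbb Q$. A *system* on $\mathbb V$ consists of the following data.

- There are finitely many *colors* $\kappa$. Each has a rational linear form $n_\kappa$ on $\mathbb V$, and finite nonempty sets of *sample types* and *pole types*.
- There are finitely many *tasks* $q$. Each has a set of *active* colors, and a band $(T_q^+,T_q^-,a_q(\delta),b_q(\delta))$ of some dimension $k_q$. The entries of $a_q$ and $b_q$ are rational linear forms in $\delta\in\mathbb V$.
- For each type $\theta$ of a color active in $q$, there is a nonzero row $\varphi_{q,\theta}$ if $\theta$ is a sample type, and a nonzero column $\psi_{q,\theta}$ if it is a pole type.

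We require three conditions.

**(S1)** For each $q$, $\ \sum_i(b_{q,i}-a_{q,i})=\sum_{\kappa\text{ active in }q}n_\kappa$.

**(S2)** Let $\kappa$ be a color, and let a nonzero $s_q\in\mathbb C^{k_q}$ be given for each $q$ in which $\kappa$ is active. Then some sample type $\theta$ of $\kappa$ has $\varphi_{q,\theta}s_q\ne0$ for all these $q$.

**(S3)** For each $q$, the vectors $\psi_{q,\theta}$ span $\mathbb C^{k_q}$.

A *schedule* is a separated set of real points, each labeled by a type. It gives every task a configuration, made of the points whose colors are active in that task.

**Theorem 3.** *For every system there are a nonempty bounded open set $O\subset\mathbb V$ and positive constants $\sigma,\Gamma,y_0,y_1$ with the following property. For each $\delta\in O$ there is a $\sigma$-separated schedule that makes every task regular at $\delta$, with bound $\Gamma$, at a common height in $[y_0,y_1]$.*

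Before the proof we record a consequence, which we use twice.

*Rounding.* Suppose the conclusion of Theorem 3 holds for a system, and assign a real number $\tau_\theta$ to each type. Let $\varepsilon>0$ be small. Move each point of type $\theta$ to a nearest point of $\varepsilon(\tau_\theta+\mathbb Z)$, and then scale by $\varepsilon$. The points remain distinct.

By Lemma 5, for every $\delta\in O$ we obtain a schedule whose points of type $\theta$ lie in $\tau_\theta+\mathbb Z$. It makes every task regular at $\varepsilon\delta$, with bound $2\Gamma$, at a height in $[y_0/\varepsilon,y_1/\varepsilon]$. The permitted size of $\varepsilon$ does not depend on $\delta$.

We first solve the periodic case.

**Lemma 8.** *Suppose all the linear forms of a system take integer values at $d\in\mathbb V$. Then there is a schedule of period $1$ that is complete for every task at $d$.*

*Proof.* Choose $w$ as in (5), large enough for all tasks. For each pole type, put $\nu$ poles on the unit circle, all at different points. Take $\nu\ge2w+1$ and $\nu\ge\max_\kappa|n_\kappa(d)|$.

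We claim that for each task the conditions (5) are independent on $\mathcal A$. The Laurent expansions of $1/(z-z_j)$ at $\infty$ and at $0$ differ by $\sum_{m\in\mathbb Z}z_j^{-m-1}z^m$. By the Vandermonde determinant, the poles of one type let us prescribe this difference for $|m|\le w$. Adding a Laurent polynomial, we can prescribe the coefficients with $|m|\le w$ at $0$ and at $\infty$ independently, in the direction $\psi_{q,\theta}$. By (S3) these directions span, and the claim follows.

So, before any samples are placed,
$$\dim\mathcal R_q^\circ=n_{p,q}+\sum_i(b_{q,i}(d)-a_{q,i}(d)),$$
where $n_{p,q}$ is the number of poles of the task.

Let $\nu_\kappa$ be the number of poles of color $\kappa$. We add $\nu_\kappa+n_\kappa(d)\ge0$ samples of color $\kappa$, one at a time. By (S1), each task is due to receive exactly $\dim\mathcal R_q^\circ$ samples. We arrange that each of them lowers this dimension by one.

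When a sample of color $\kappa$ is to be added, every task in which $\kappa$ is active still has a nonzero $g_q\in\mathcal R_q^\circ$. Choose a new point $z$ of the circle where none of these $g_q$ vanishes. By (S2), choose a type $\theta$ with $\varphi_{q,\theta}g_q(z)\ne0$ for all of them. This sample lowers all the relevant dimensions. At the end $\mathcal R_q^\circ=0$, and $n_s-n_p$ has the required value. ∎

*Proof of Theorem 3.* We use induction on $\dim\mathbb V$, for all systems at once. If $\mathbb V=0$, the empty schedule works.

Otherwise write $\mathbb V=\mathbb Rd\oplus\mathbb V'$, where $\mathbb V'$ is rational and $d$ is as in Lemma 8. Take the periodic schedule of that lemma, and the matrices $U_q$ of Lemma 6. Choose a real $\tau$ outside the schedule. By changing bases, arrange that $U_q(\tau)=I$ for every $q$.

Restrict the linear forms to $\mathbb V'$, and replace $T_q^\pm$ by $\hat T_q^\pm$. Conditions (S1)–(S3) do not involve these matrices, so we have a system on $\mathbb V'$. Let $O'$ be the open set that the induction hypothesis gives for it.

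Round with $\tau_\theta=\tau$ for all $\theta$. Fix $\varepsilon$ so small that, in addition, the entries of $a_q(\varepsilon\delta)$ and $b_q(\varepsilon\delta)$ lie in $[-\frac12,\frac12]$ for all $\delta\in O'$.

All the rounded points are of kind (A), and their vectors are unchanged because $U_q(\tau)=I$. By Lemma 7, the union of the periodic schedule and the rounded one makes every task of the original system regular at $d+\varepsilon\delta$. The points lie in a fixed discrete periodic set, and the heights lie in a fixed compact subinterval of $(0,\infty)$. So all the constants are uniform in $\delta\in O'$. Scaling now gives the conclusion on the open set
$$O=\{s(d+\varepsilon\delta):\ 1<s<2,\ \delta\in O'\}.\qquad∎$$

## VI. Arbitrary Lengths

### A. Proof of Theorem 1

Fix $\alpha\in\Delta$. Let $\mathbb A$ be the smallest affine subspace of $\mathbb R^L$ that is defined over $\mathbb Q$ and contains $\alpha$, and let $\mathbb V$ be its direction. Every rational affine relation satisfied by $\alpha$ holds throughout $\mathbb A$. We will find an open subset of $\mathbb A$ consisting of good points, and then move $\alpha$ into it.

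*Step 1: A nearby rational point.* For a pattern with $K=hk$ intervals, consider the relations
$$a_{i+k}=a_i+1/h,\qquad b_{i+k}=b_i+1/h,\qquad1\le i\le K-k .\tag{6}$$
They say that $S_P$ is the disjoint union of the translates $S_P^\flat+j/h$, where $S_P^\flat$ is the union of the first $k$ intervals.

There are finitely many such sets of relations. Choose a rational $\beta\in\mathbb A\cap\Delta$ so close to $\alpha$ that each set holding at $\beta$ also holds at $\alpha$, and hence on $\mathbb A$. From now on $h$ is the number of periods of $S_P(\beta)$, so (6) holds on $\mathbb A$.

Apply Theorem 2 to $\beta$, with $R$ equal to $L$ times the number of patterns. This gives $M$, $N$, the sets $C_\ell$ and the set $D$.

*Step 2: The tasks.* A task is a pair $q=(P,v)$ with $v\in\mathbb Z_h$. Let $a,b$ denote the vectors of the first $k$ left and right endpoints of $S_P$, and put
$$C_q=\{c\in C_J:\ c\equiv v\ (\mathrm{mod}\ h)\}.$$
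Consider the band $(I,I,Na(\beta),Nb(\beta))$, with samples at the points of $C_q/N+\mathbb Z$, all carrying the row $\mathbf 1=(1,\dots,1)$.

This configuration is complete. Indeed, $|C_q|=|C_J|/h=N\sum_{i\le k}(b_i(\beta)-a_i(\beta))$. Moreover, if $g\in\mathcal R^\circ$, then $g_i$ is a polynomial with exponents in $[Na_i(\beta),Nb_i(\beta))$, and $\sum_i g_i$ vanishes at $e(c/N)$ for $c\in C_q$. Theorem 2(i) and Proposition 1(ii) give $g=0$. Let $U_q(z)$ and $\hat T_q^\pm$ be the resulting matrices.

*Step 3: The system.* We define a system on $\mathbb V$ as follows.

- The colors are the pairs $(\ell,u)$ with $1\le\ell\le L$ and $u\in\mathbb Z_M$, and $n_{(\ell,u)}(\delta)=\delta_\ell/M$.
- The color $(\ell,u)$ is active in $(P,v)$ if $\ell\in J$ and $u\equiv v\pmod h$.
- The band of $q$ is $(\hat T_q^+,\hat T_q^-,a(\delta),b(\delta))$.
- The sample types of $(\ell,u)$ are the pairs $(\ell,c)$ with $c\in D$ and $c\equiv u\pmod M$. Their rows are $\varphi=\mathbf 1\,U_q(e(c/N))$.
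- The pole types of $(\ell,u)$ are the pairs $(\ell,c)$ with $c\in C_\ell$ and $c\equiv u\pmod M$. Their columns $\psi$ span $\ker U_q(e(c/N))$.

We check the three conditions.

For (S1), the right side is $h^{-1}\sum_{\ell\in J}\delta_\ell$. By (6), this linear form agrees with $\sum_{i\le k}(b_i-a_i)$ on $\mathbb A$, and therefore on $\mathbb V$.

For (S2), let $s_q\ne0$. The components of $U_qs_q$ have their exponents in the disjoint closed intervals $[Na_i(\beta),Nb_i(\beta)]$. So $G_q=\mathbf 1\,U_qs_q$ is a nonzero polynomial, and it vanishes at $e(c/N)$ for all $c\in C_q$.

Any $k$ elements of $D$ congruent to $v$ modulo $h$ can be extended to a set $D'$ as in Theorem 2(ii). By that statement and Proposition 1(ii), $G_q$ cannot vanish at all $k$ of the corresponding points. So $q$ rules out fewer than $L$ sample types of a given color. A color is active in at most one task per pattern, and it has $R$ sample types. Hence at least one type remains.

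For (S3), suppose a row $\xi$ annihilates all the $\psi$ of the task $q$. By Lemma 6(iii), $\xi U_q^{-1}$ has no poles on $\mathbb C\setminus\{0\}$. By Lemma 6(i), its $i$-th entry is $O(|z|^{-Na_i(\beta)})$ at $0$ and $O(|z|^{-Nb_i(\beta)})$ at $\infty$. Since $a_i(\beta)<b_i(\beta)$, this Laurent polynomial is zero. So $\xi=0$.

*Step 4: An open set of good points.* Apply Theorem 3, and round with $\tau_{(\ell,c)}=c/N$. Take $\varepsilon$ small enough for Lemma 7, and such that $\beta+\varepsilon O/N\subset\Delta$.

Fix $\delta\in O$, and put $\alpha'=\beta+\varepsilon\delta/N$. The points of the rounded schedule have the form $m/N$, for distinct integers $m$. Define $\Lambda_\ell$ by starting from $C_\ell+N\mathbb Z$ and making two changes:

- delete $m$ when $m/N$ has a pole type $(\ell,c)$;
- add $m$ when $m/N$ has a sample type $(\ell,c)$.

The added integers lie in $D+N\mathbb Z$, and each is added to only one set. So the $\Lambda_\ell$ are disjoint.

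For the task $q=(P,v)$, the samples of the schedule are of kind (A) and its poles are of kind (B). The configuration $\mathcal N$ of Lemma 7 therefore consists of the samples $m/N$ with $m\in\Lambda_J\cap(v+h\mathbb Z)$, all carrying the row $\mathbf 1$. It is regular for the band $(I,I,Na(\alpha'),Nb(\alpha'))$.

By scaling and Lemma 4, $\Lambda_J\cap(v+h\mathbb Z)$ is a Riesz spectrum for $S_P^\flat(\alpha')$. Since $\alpha'\in\mathbb A$, the relations (6) hold at $\alpha'$. Proposition 1(ii) then shows that $\Lambda_J$ is a Riesz spectrum for $S_P(\alpha')$. Thus every point of the nonempty open subset
$$\Omega=\beta+\varepsilon O/N$$
of $\mathbb A$ is good.

*Step 5: Moving $\alpha$ into $\Omega$.* Let $v_1,\dots,v_r$ be a basis of $\mathbb V$ consisting of integer vectors, and write $\alpha=\beta+\sum_i x_iv_i$. By the minimality of $\mathbb A$, the numbers $1,x_1,\dots,x_r$ are linearly independent over $\mathbb Q$. For a prime $p\equiv1\pmod M$,
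$$p\alpha\equiv\beta+\sum_i(px_i)v_i\pmod{\mathbb Z^L}.$$

Vinogradov's theorem [15] states that $\sum_{p\le X}e(px)=o(X/\log X)$ for irrational $x$. Detect the condition $p\equiv1\pmod M$ with additive characters, and use the prime number theorem for progressions. Weyl's criterion then shows that $(px_1,\dots,px_r)$ is equidistributed in $\mathbb T^r$ along these primes.

So some prime $p$ makes $p\alpha$ congruent modulo $\mathbb Z^L$ to a point of $\Omega$. By Proposition 2, $\alpha$ is good. This completes the proof of Theorem 1. ∎

### B. Consequences

Cutting $\mathbb T$ at all the endpoints involved, we obtain the following from Theorem 1.

**Corollary 1.** *Let $S_1,\dots,S_m\subset\mathbb T$ be finite unions of arcs. One can assign to every set $S$ in the Boolean algebra they generate a Riesz spectrum $\Lambda(S)\subset\mathbb Z$, in such a way that the assignment preserves unions, intersections and complements.*

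For disjoint intervals $S_i$ this is the statement of [4] with the hypothesis on the endpoints removed.

There is also a consequence for Fourier matrices. Take $L=M-1$ and $\beta_\ell=1/M$ in Theorem 2(i), and use Proposition 1(i).

**Corollary 2.** *For every $M\ge2$ there is a multiple $N$ of $M$ such that the rows of $\mathcal F_N$ can be permuted with the following result. When the permuted matrix is divided into $M\times M$ square blocks of equal size, every principal block submatrix is invertible.*

**Remark.** Some restriction on the sets $I_\ell$ is necessary, since there are bounded measurable sets with no Riesz spectrum at all [16]. Our proof gives no useful Riesz bounds, and the period in Theorem 2 can be very large. Corollary 2 says nothing about the principal minors of $\mathcal F_M$ itself. We have also not treated partitions of $\mathbb T^d$ into boxes, for which the factorization of Section IV has no evident substitute.

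## References

[1] B. Osgood, A. Siripuram and W. Wu, "Discrete sampling and interpolation: Universal sampling sets for discrete bandlimited spaces," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1204.0992.

[2] G. Kozma and S. Nitzan, "Combining Riesz bases," *Invent. Math.*, vol. 199, 2015.

[3] G. E. Pfander, S. Revay and D. Walnut, "Exponential bases for partitions of intervals," *Appl. Comput. Harmon. Anal.*, vol. 68, 2024.

[4] A. Caragea and D. G. Lee, "A note on exponential Riesz bases," *Sampl. Theory Signal Process. Data Anal.*, vol. 20, 2022.

[5] A. Caragea and D. G. Lee, "On the principal minors of Fourier matrices," preprint, 2024.

[6] M. Loukaki, "Chebotarev's theorem for groups of order $pq$ and an uncertainty principle," preprint, 2024.

[7] A. Caragea, D. G. Lee, R. Malikiosis *et al.*, "Principal minors of Fourier matrices of square-free order," preprint, 2025.

[8] J. Gu, L. Zhou and Y. Wang, "Principal nonsingularity of the Fourier matrices of orders 70 and 143," arXiv:2608.17746.

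[9] P. E. Frenkel, "Simple proof of Chebotarev's theorem on roots of unity," arXiv:math/0312398.

[10] D. L. Donoho and P. B. Stark, "Uncertainty principles and signal recovery," *SIAM J. Appl. Math.*, vol. 49, 1989.

[11] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, vol. 13, 1942.

[12] S. V. Hruščëv, N. K. Nikol'skii and B. S. Pavlov, "Unconditional bases of exponentials and of reproducing kernels," in *Complex Analysis and Spectral Theory*, Lecture Notes in Math. 864, Springer, 1981.

[13] Yu. Lyubarskii and I. Spitkovsky, "Sampling and interpolation for a lacunary spectrum," *Proc. Roy. Soc. Edinburgh Sect. A*, vol. 126, 1996.

[14] A. E. Ingham, "Some trigonometrical inequalities with applications to the theory of series," *Math. Z.*, vol. 41, 1936.

[15] I. M. Vinogradov, *The Method of Trigonometrical Sums in the Theory of Numbers*. Interscience, 1954.

[16] G. Kozma, S. Nitzan and A. Olevskii, "A set with no Riesz basis of exponentials," *Rev. Mat. Iberoam.*, vol. 39, 2023.
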